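\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for the 2D primitive equations]{A maximum principle proof of uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu, Titi and Wang recently proved that Leray--Hopf weak solutions to the two-dimensional viscous primitive equations, in a periodic channel with stress-free walls, are unique for all $L^2$ initial data. We give a short proof of their theorem. Given two solutions, we take the stream function of their difference and maximize its modulus over the vertical variable. This removes the vertical velocity and leaves a subsolution of a one-dimensional heat equation. The resulting bound closes the usual $L^2$ estimate for the difference. No Fourier expansion, negative Sobolev norm or logarithmic Gronwall inequality is needed.
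\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe large-scale flows of the ocean and the atmosphere, in which the vertical momentum equation is replaced by hydrostatic balance; see Pedlosky \cite{Ped}. They arise from the Navier--Stokes equations as the aspect ratio tends to zero, a limit justified by Az\'erad--Guill\'en \cite{AG} and Li--Titi \cite{LT19}.

Lions--Temam--Wang \cite{LTW1,LTW2} constructed global weak solutions, and Cao--Titi \cite{CT} proved that strong solutions are global even in three dimensions. The uniqueness of weak solutions is delicate already in two dimensions, because the vertical velocity has one horizontal derivative less than the horizontal velocity.

For a long time uniqueness was known only under extra assumptions. Bresch et al.\ \cite{BGMR}, Bresch--Kazhikhov--Lemoine \cite{BKL} and Tachim Medjo \cite{TM} assumed vertical regularity of the data. Kukavica--Pei--Rusin--Ziane \cite{KPRZ} treated continuous data, and Li--Titi \cite{LT17} allowed small bounded perturbations of such data. Further criteria are due to Ju \cite{Ju} and Binz--Iida \cite{BI}.

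The two-dimensional problem with general $L^2$ data was solved by Li--Liu--Titi--Wang \cite{LLTW}, whose proof is the only previous one known to us. They estimate the difference of two solutions in a norm of order $-\frac12$ in the vertical variable. To do so they compute all triple interactions of vertical Fourier modes, sum them by a trilinear inequality with a logarithmic loss, and finish with an Osgood-type argument. The purpose of this paper is to replace these three steps by one application of the maximum principle.

Fix $h>0$, and let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T\times(-h,0)$. Other horizontal periods reduce to this one by scaling. The equations for the horizontal velocity $v(x,z,t)$, the vertical velocity $w(x,z,t)$ and the pressure $p(x,t)$ are
\begin{equation}\label{PE}
\partial_tv+v\partial_xv+w\partial_zv-\Delta v+\partial_xp=0,\qquad \partial_xv+\partial_zw=0,
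\end{equation}
with the boundary and initial conditions
\begin{equation}\label{BC}
\partial_zv|_{z=-h,0}=w|_{z=-h,0}=0,\qquad v|_{t=0}=v_0 .
\end{equation}
In particular $\int_{-h}^0v\,dz$ does not depend on $x$, and
\begin{equation}\label{w}
w(x,z,t)=-\int_{-h}^z\partial_xv(x,\xi,t)\,d\xi .
\end{equation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|\cdot\|_{L^q_x}$, $\|\cdot\|_{H^1_x}$ for norms of functions on $\mathbb T$. The energy space and the notion of solution are those of \cite{LLTW}:
$$
\mathcal H=\Big\{v\in H^1(\Omega)\ \Big|\ \partial_x\int_{-h}^0v\,dz=0\Big\}.
$$

\begin{definition}\label{def}
Let $v_0\in L^2(\Omega)$. We call $v$ a Leray--Hopf weak solution to \eqref{PE}--\eqref{BC} if it has the following properties.

(i) $v$ is weakly continuous from $[0,\infty)$ to $L^2(\Omega)$, and $v\in L^2_{loc}([0,\infty);\mathcal H)$.

(ii) With $w$ defined by \eqref{w},
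$$
\int_0^\infty\!\!\int_\Omega\big[-v\partial_t\varphi+(v\partial_xv+w\partial_zv)\varphi+\nabla v\cdot\nabla\varphi\big]dxdzdt=\int_\Omega v_0\,\varphi|_{t=0}\,dxdz
$$
for all $\varphi\in C([0,\infty);C^1(\overline\Omega)\cap\mathcal H)\cap C^1([0,\infty);C(\overline\Omega))$ that vanish for large $t$.

(iii) $\frac12\|v\|_2^2(t)+\int_0^t\|\nabla v\|_2^2\,ds\le\frac12\|v_0\|_2^2$ for a.e.\ $t>0$.
\end{definition}

\begin{theorem}[Li--Liu--Titi--Wang \cite{LLTW}]\label{main}
For every $v_0\in L^2(\Omega)$, problem \eqref{PE}--\eqref{BC} has at most one Leray--Hopf weak solution.
\end{theorem}

The idea of our proof is as follows. Let $a=v_1-v_2$ be the difference of two solutions and $\psi=\int_{-h}^za\,d\xi$ its stream function. The only troublesome term in the $L^2$ estimate for $a$ is $\int_\Omega\partial_x\psi\,\partial_zv_2\,a\,dxdz$. After an integration by parts in $x$, it calls for a bound on $\|\psi\|_\infty$. Now $\psi$ solves a drift-diffusion equation in which the vertical velocity appears only as the coefficient of $\partial_z\psi$. It therefore drops out where $|\psi|$ is maximal in $z$, and a one-dimensional energy estimate gives the required bound.

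Apart from textbook facts, we quote one result: the smoothness of weak solutions at positive times, due to Li--Titi \cite{LT17}. It is also the starting point of \cite{LLTW}. Several of our tools are classical. The estimate for $\partial_zv$ underlies \cite{BGMR,BKL}, time weights of the kind used here go back to Fujita--Kato \cite{FK}, and it is a standard fact that a supremum of subsolutions is a subsolution. The new step is to apply this fact to $\max_z|\psi|$ and to combine it with the weighted estimate for $\partial_zv$.

\section{Proof of Theorem \ref{main}}

We will use the one-dimensional inequality $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^1}$ of Agmon and the two-dimensional inequality $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ of Ladyzhenskaya.

The key is the following linear estimate, in which nothing is assumed about the vertical drift $W$.

\begin{lemma}\label{key}
Let $0<T\le1$. Suppose that $\psi\in C^\infty(\overline\Omega\times(0,T])$ vanishes at $z=-h,0$, that $\|\partial_z\psi\|_2\to0$ as $t\to0^+$, and that
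\begin{equation}\label{hyp}
|\partial_t\psi-\Delta\psi+W\partial_z\psi|\le\beta(x,t)|\partial_x\psi|+G(x,t).
\end{equation}
Here $W(x,z,t)$ is any real function, and $\beta\in L^4(0,T;L^2_x)$ and $G\in L^2(0,T;L^1_x)$ are nonnegative and continuous on $\mathbb T\times(0,T]$. Then, with an absolute constant $C$,
$$
\int_0^T\|\psi\|_\infty^2\,\frac{dt}t\le C\exp\Big(C\int_0^T\|\beta\|_{L^2_x}^4dt\Big)\int_0^T\|G\|_{L^1_x}^2dt .
$$
\end{lemma}

\begin{proof}
Set
$$
M(x,t)=\max_{-h\le z\le0}|\psi(x,z,t)|,\qquad N(t)=\|M\|_{L^\infty_x}=\|\psi\|_\infty .
$$
The function $M$ is locally Lipschitz for $t>0$, hence differentiable almost everywhere. Moreover $\|M\|_{L^2_x}\le\sqrt h\,\|\partial_z\psi\|_2\to0$ as $t\to0^+$. For $r>0$, write $D_rf(x)=r^{-2}[f(x+r)-2f(x)+f(x-r)]$.

Let $(x,t)$, with $0<t<T$, be a point where $M$ is differentiable. Since $\psi$ vanishes on the walls, there are $z_0\in(-h,0)$ and $\sigma=\pm1$ such that $\sigma\psi(x,z_0,t)=M(x,t)$. At $(x,z_0,t)$ we have $\partial_z\psi=0$ and $\sigma\partial_z^2\psi\le0$. The function $\sigma\psi(\cdot,z_0,\cdot)$ touches $M$ from below at $(x,t)$, so
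$$
\partial_tM=\sigma\partial_t\psi,\qquad \partial_xM=\sigma\partial_x\psi,\qquad D_rM\ge\sigma D_r\psi=\sigma\partial_x^2\psi+O(r),
$$
where $O(r)$ is uniform in $x$ and $z_0$ for fixed $t$. Thus \eqref{hyp} gives
$$
\partial_tM-D_rM\le\beta|\partial_xM|+G+O(r).
$$
Multiply by $M$, integrate over $\mathbb T$ and let $r\to0$. Since
$$
-\int_{\mathbb T}MD_rM\,dx=\int_{\mathbb T}\Big|\frac{M(x+r,t)-M(x,t)}r\Big|^2dx\longrightarrow\|\partial_xM\|_{L^2_x}^2,
$$
we obtain, for a.e.\ $t$,
$$
\frac12\frac d{dt}\|M\|_{L^2_x}^2+\|\partial_xM\|_{L^2_x}^2\le\|\beta\|_{L^2_x}\|\partial_xM\|_{L^2_x}N+\|G\|_{L^1_x}N .
$$
By Agmon's inequality, the first term on the right is at most $C\|\beta\|_{L^2_x}\|M\|_{L^2_x}^{1/2}\|M\|_{H^1_x}^{3/2}$. Young's inequality then yields
\begin{equation}\label{M}
\frac d{dt}\|M\|_{L^2_x}^2+\|M\|_{H^1_x}^2\le f\|M\|_{L^2_x}^2+2\|G\|_{L^1_x}N,\qquad f=C\big(1+\|\beta\|_{L^2_x}^4\big).
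\end{equation}

Fix $\delta>0$, and put $\tau=t+\delta$ and $Y=\tau^{-1/2}\|M\|_{L^2_x}^2$. Multiplying \eqref{M} by $\tau^{-1/2}$ gives
$$
Y'+\tfrac12\tau^{-3/2}\|M\|_{L^2_x}^2+\tau^{-1/2}\|M\|_{H^1_x}^2\le fY+2\|G\|_{L^1_x}\tau^{-1/2}N .
$$
The last two terms on the left add up to at least $\tau^{-1}\|M\|_{L^2_x}\|M\|_{H^1_x}$. By Agmon's inequality again, this is at least $2cN^2/\tau$ for an absolute constant $c>0$. Hence
$$
Y'+c\,\frac{N^2}{t+\delta}\le fY+c^{-1}\|G\|_{L^1_x}^2 .
$$
Since $Y(0^+)=0$, the lemma follows by applying Gronwall's inequality and letting $\delta\to0$.
\end{proof}

Next we recall the regularity theorem of Li--Titi \cite[Definition 1.1 and Corollary 3.1]{LT17}, with zero Coriolis parameter. It concerns the three-dimensional primitive equations on $\mathbb T^2\times(\mathbb R/2h\mathbb Z)$. There the horizontal velocity $V$ and the test functions take values in $\mathbb R^2$, are even in $z$, and have horizontally divergence-free vertical averages.

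\begin{quote}
\emph{Suppose that $V$ satisfies the three-dimensional versions of} (i)--(iii) \emph{with datum $V(0)$, and that $\frac12\frac d{dt}\|V\|_{L^2}^2+\|\nabla V\|_{L^2}^2\le0$ in $\mathcal D'(0,\infty)$. Then $V$ is $C^\infty$ in space and time for $t>0$.}
\end{quote}

The differential inequality assumed here is not part of Definition \ref{def}, so we verify it. We use a commutator argument in the manner of DiPerna--Lions \cite{DL} and Constantin--E--Titi \cite{CET}; see \cite{NTWZ} for related arguments on the primitive equations.

\begin{proposition}\label{reg}
Let $v$ be a Leray--Hopf weak solution. Then $v(0)$ is the orthogonal projection of $v_0$ onto the $L^2$ closure of $\mathcal H$, and
\begin{equation}\label{EE}
\frac12\|v\|_2^2(t)+\int_0^t\|\nabla v\|_2^2\,ds=\frac12\|v\|_2^2(0)\qquad\text{for all }t\ge0 .
\end{equation}
Moreover $v\in C([0,\infty);L^2(\Omega))\cap C^\infty(\overline\Omega\times(0,\infty))$, and for $t>0$ the equations \eqref{PE} and the boundary conditions hold classically.
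\end{proposition}

\begin{proof}
The claim about $v(0)$ follows from (i) and (ii). Also, (i) implies $v\in L^\infty_{loc}([0,\infty);L^2)$. Extend $v$ and the elements of $\mathcal H$ evenly in $z$, and $w$ oddly, to $Q=\mathbb T\times(\mathbb R/2h\mathbb Z)$. Then $\partial_zw=-\partial_xv$ on $Q$. In this proof all norms are taken over $Q$.

Let $K$ be convolution in $z$ with an even mollifier of width $\varepsilon$. It is symmetric and preserves $\mathcal H$. By (ii), for smooth $\varphi\in\mathcal H$,
$$
\frac d{dt}\int_Q(Kv)\varphi+\int_Q\nabla Kv\cdot\nabla\varphi=\int_Q\big(v^2\,\partial_xK\varphi+wv\,\partial_zK\varphi\big)\quad\text{in }\mathcal D'(0,\infty).
$$
Since $\|\partial_zK\varphi\|_\infty\le C_\varepsilon\|\varphi\|_{H^1}$ and $\|w\|_2\le C\|\partial_xv\|_2$, the right side is bounded by $C_\varepsilon\|v\|_2\|v\|_{H^1}\|\varphi\|_{H^1}$. Thus $\partial_tKv\in L^2_{loc}([0,\infty);\mathcal H')$. The Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{Tem} allows us to take $\varphi=Kv$. This gives \eqref{EE} for $Kv$, with an additional term $\int_0^tR_\varepsilon\,ds$ on the right, where
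$$
R_\varepsilon=\int_Q\big(v^2\,\partial_xK^2v+wv\,\partial_zK^2v\big).
$$

For a.e.\ time, $v\in H^1$, so that $v^2\in L^2$ and $\|wv\|_2\le\|w\|_{L^2_xL^\infty_z}\|v\|_{L^\infty_xL^2_z}<\infty$. At such a time,
$$
R_\varepsilon\longrightarrow\int_Q\big(v^2\partial_xv+wv\partial_zv\big)=\frac32\int_Qv^2\partial_xv=0\qquad\text{as }\varepsilon\to0 .
$$
To dominate $R_\varepsilon$, let $\rho_\varepsilon$ be the kernel of $K^2$, and write $g^\zeta(x,z)=g(x,z-\zeta)$. Since $\rho_\varepsilon'$ is odd,
$$
\int_Qwv\,\partial_zK^2v=\frac12\int_{\mathbb R}\rho_\varepsilon'(\zeta)\Big(\int_Q(w-w^\zeta)\,v\,v^\zeta\Big)d\zeta .
$$
We have $\|w-w^\zeta\|_2\le|\zeta|\,\|\partial_xv\|_2$ and $\int|\zeta\rho_\varepsilon'(\zeta)|\,d\zeta\le C$. Hence $|R_\varepsilon|\le C\|\partial_xv\|_2\|v\|_4^2\le C\|v\|_2\|v\|_{H^1}^2$, which is locally integrable on $[0,\infty)$. Dominated convergence proves \eqref{EE}. Together with weak continuity, \eqref{EE} gives strong continuity in $L^2$.

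Finally, regard $V=(v,0)$ as a three-dimensional flow that is independent of the second horizontal variable. Averaging test functions in that variable shows that $V$ is a weak solution, and \eqref{EE} supplies both energy inequalities. So $v$ is smooth on $Q\times(0,\infty)$, and evenness gives $\partial_zv|_{z=-h,0}=0$. By (ii), $\partial_tv+v\partial_xv+w\partial_zv-\Delta v$ is orthogonal to $\mathcal H$, so it has the form $-\partial_xp(x,t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $v_1,v_2$ be two solutions with datum $v_0$, with vertical velocities $w_1,w_2$ and pressures $p_1,p_2$. Set
$$
a=v_1-v_2,\qquad q=p_1-p_2,\qquad \psi=\int_{-h}^za\,d\xi,\qquad \omega=\partial_zv_2 ,
$$
so that $w_1-w_2=-\partial_x\psi$. By Proposition \ref{reg}, these functions are smooth for $t>0$, and $\|a\|_2\to0$ as $t\to0^+$. For $0<T\le1$, define
$$
X^2=\sup_{0\le t\le T}\|a\|_2^2+\int_0^T\|\nabla a\|_2^2\,dt<\infty,\qquad \eta^2=\int_0^T\|\nabla v_2\|_2^2\,dt .
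$$
We will show that $X^2\le C\eta X^2$. From now on $C$ depends only on $h$ and $\|v_0\|_2$, and in particular not on $T$.

\emph{Step 1. The stream function.} In conservation form, the equation for $a$ is
\begin{equation}\label{a}
\partial_ta-\Delta a+\partial_x(v_1^2-v_2^2)+\partial_z(w_1a-v_2\partial_x\psi)+\partial_xq=0 .
\end{equation}
It shows that $\int_\Omega a\,dxdz$ is constant in time, hence zero. As $\int_{-h}^0a\,dz$ does not depend on $x$, it vanishes too. Thus $\psi=0$ on both walls.

Put $F=\int_{-h}^z\partial_x(v_1^2-v_2^2)\,d\xi$. Integrating \eqref{a} from $-h$ to $z$ and using \eqref{BC}, we find
$$
\partial_t\psi-\Delta\psi+w_1\partial_z\psi=v_2\partial_x\psi-F-(z+h)\partial_xq .
$$
At $z=0$ we have $\psi=w_1=0$ and $\partial_z^2\psi=\partial_za=0$, so $h\partial_xq=-F|_{z=0}$. Therefore \eqref{hyp} holds with
$$
W=w_1,\qquad \beta=\max_{-h\le z\le0}|v_2|,\qquad G=2\int_{-h}^0\big|\partial_x\big(a(v_1+v_2)\big)\big|\,dz .
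$$
Agmon's inequality in $z$ and the Cauchy--Schwarz inequality give
\begin{gather*}
\|\beta\|_{L^2_x}^4\le C\|v_2\|_2^2\|v_2\|_{H^1}^2,\\
\|G\|_{L^1_x}\le2\|\partial_xa\|_2\|v_1+v_2\|_2+2\|a\|_2\|\partial_x(v_1+v_2)\|_2 .
\end{gather*}
By \eqref{EE}, it follows that $\int_0^T\|\beta\|_{L^2_x}^4dt\le C$ and $\int_0^T\|G\|_{L^1_x}^2dt\le CX^2$. Since $\|\partial_z\psi\|_2=\|a\|_2\to0$ as $t\to0^+$, Lemma \ref{key} applies and gives
\begin{equation}\label{psi}
\int_0^T\|\psi\|_\infty^2\,\frac{dt}t\le CX^2 .
\end{equation}

\emph{Step 2. The vorticity.} Differentiating \eqref{PE} in $z$, we get
$$
\partial_t\omega+v_2\partial_x\omega+w_2\partial_z\omega=\Delta\omega,\qquad \omega|_{z=-h,0}=0,
$$
so that $\frac d{dt}\|\omega\|_2^2+2\|\nabla\omega\|_2^2=0$ for $t>0$. Multiply this by $t-\delta$, integrate from time $\delta$, and let $\delta\to0^+$. The result is
\begin{equation}\label{om}
t\|\omega\|_2^2(t)+2\int_0^ts\|\nabla\omega\|_2^2\,ds=\int_0^t\|\omega\|_2^2\,ds\le\eta^2,\qquad 0<t\le T .
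\end{equation}

\emph{Step 3. The $L^2$ estimate.} Rewrite \eqref{a} as
$$
\partial_ta-\Delta a+v_1\partial_xa+w_1\partial_za+\partial_xq=-a\partial_xv_2+\omega\partial_x\psi ,
$$
multiply by $a$, and integrate over $\Omega$. The transport and pressure terms vanish. We integrate by parts in $x$ in the last term. Since $a$ has mean zero, we also have $\|a\|_4^2\le C\|a\|_2\|\nabla a\|_2$. Hence
\begin{align*}
\frac12\frac d{dt}\|a\|_2^2+\|\nabla a\|_2^2
&=-\int_\Omega a^2\partial_xv_2\,dxdz-\int_\Omega\psi\,(a\partial_x\omega+\omega\partial_xa)\,dxdz\\
&\le C\|\partial_xv_2\|_2\|a\|_2\|\nabla a\|_2\\
&\quad+\frac{\|\psi\|_\infty}{\sqrt t}\Big(\sqrt t\,\|\partial_x\omega\|_2\|a\|_2+\sqrt t\,\|\omega\|_2\|\partial_xa\|_2\Big).
\end{align*}
By \eqref{om}, the expression in the last parentheses has $L^2(0,T)$ norm at most $2\eta X$. Integrating in time and using \eqref{psi}, we conclude that
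$$
X^2\le C\eta X^2+C\eta X\Big(\int_0^T\|\psi\|_\infty^2\,\frac{dt}t\Big)^{1/2}\le C\eta X^2 .
$$
Since $\eta\to0$ as $T\to0$, this forces $X=0$ for small $T$.

Let $t_*$ be the supremum of the times $T$ such that $a=0$ on $[0,T]$. If $t_*$ were finite, then $a(t_*)=0$ by continuity. By Proposition \ref{reg}, the functions $v_1(t_*+\cdot)$ and $v_2(t_*+\cdot)$ would be Leray--Hopf weak solutions with the same datum. They would then agree for a short time, contradicting the definition of $t_*$. Hence $v_1=v_2$ for all $t\ge0$.
\end{proof}

\end{document}
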